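\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
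\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Griffiths groups of hypersurfaces in positive characteristic]{On the Griffiths groups of hypersurfaces of arbitrary degree in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Clemens, Voisin, Albano--Collino and Favero--Iliev--Katzarkov give infinitely generated Griffiths groups for complete intersections whose cohomology resembles that of a Calabi--Yau threefold. We show that in characteristic $p>2$ no such resemblance is needed. In every odd dimension and every degree prime to $p$ for which the Hodge level is at least three, we construct smooth hypersurfaces over $\overline{\FF_p(t)}$ with irreducible middle cohomology and with Griffiths group of infinite rank. They belong to pencils $f(x)-f(y)=t$, and the cycles are cut out by graphs of Frobenius.

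The same cycles show that Griffiths groups of hypersurfaces of a given degree and dimension have unbounded rank over a fixed global function field. They account for the full order of vanishing predicted by Beilinson and Bloch for almost all Artin--Schreier twists in the relevant tower. Finally, for every smooth member of these pencils over $\overline{\FF}_p$, we prove that the $\ell$-adic Abel--Jacobi map is surjective, without assuming the Tate conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Two subvarieties of a smooth projective variety may have the same cohomology class even though no algebraic family connects them. The Griffiths group, which consists of homologically trivial cycles taken modulo algebraic equivalence, records how often this happens. A basic problem is to decide for which varieties it has infinite rank.

For a complex hypersurface $X\subseteq\PP^{2m}$ of degree $d\ge3$, what is known depends on the number $(m-1)(d-2)$. If it is at most $2$, the middle cohomology has Hodge level one, like that of a curve. If it equals $3$, then $X$ is a quintic threefold or a cubic sevenfold. Following Griffiths' discovery of a non-torsion class on the quintic \cite{Gri}, Clemens \cite{Cl} and Albano and Collino \cite{AC} proved that $\Griff^m(X)$ has infinite rank for the very general member of these two families. Voisin \cite{Vo} extended this to general non-rigid Calabi--Yau threefolds, and Favero, Iliev and Katzarkov \cite{FIK} to the remaining smooth Fano complete intersections of Calabi--Yau type. Once $(m-1)(d-2)\ge4$, the dimension count behind these constructions fails. Indeed, Green and Voisin showed that the Abel--Jacobi map of the very general $X$ then has torsion image \cite{Gre}.

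The other established sources of infinite rank are isogenies of abelian varieties \cite{No,Fa,SS} and complex multiplication \cite{Sch1,Li}. On the other hand, the conjectures of Beilinson and Bloch \cite{Bei,Bl} tie the rank of a Chow group over a global field to the vanishing of an $L$-function. They call for many cycles on varieties which have nothing to do with Calabi--Yau threefolds or modular curves. In this paper we construct such cycles over global function fields, in every degree and dimension that Hodge theory allows.

For a polynomial $f$ of degree $d$ in $m$ variables, let $X_t\subseteq\PP^{2m}$ be the projective closure of the affine hypersurface
\[
f(x_1,\dots,x_m)-f(y_1,\dots,y_m)=t .
\]

\begin{theorem}\label{thm: main}
Let $m\ge2$ and $(m-1)(d-2)\ge3$, and let $p$ be an odd prime not dividing $d$. The following hold for all $f$ in a dense Zariski open set of polynomials of degree $d$ over $\overline{\FF}_p$.
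\begin{enumerate}
\item For $t$ transcendental, $X_t$ is smooth and its Griffiths group over $\overline{\FF_p(t)}$ satisfies
\[
\dim_\QQ \Griff^m(X_t)\otimes\QQ=\infty .
\]
The Galois representation $H^{2m-1}(X_t,\Ql)$ is irreducible over every finite extension of $\overline{\FF}_p(t)$.
\item Let $f$ be defined over $\FF_q$, and consider the hypersurface $X_{u^{q^n}-u}$ over $\FF_q(u)$. As $n\to\infty$, its cycles defined over $\FF_q(u)$ generate a subgroup of the Griffiths group of rank at least
\[
\bigl((d-1)^m-1-o(1)\bigr)\,q^n/n .
\]
\item For every $t\in\overline{\FF}_p$ such that $X_t$ is smooth, and every prime $\ell\ne p$, the Abel--Jacobi map
\[
CH^m_{hom}(X_t)\longrightarrow H^{2m-1}(X_t,\QQ_\ell/\ZZ_\ell(m))
\]
is surjective. For all but finitely many such $t$, the group $\Griff^m(X_t)$ surjects onto $(\QQ_\ell/\ZZ_\ell)^2$, and so is not finitely generated.
\end{enumerate}
\end{theorem}

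The irreducibility in (1) shows that the cycles do not come from a smaller piece of the cohomology, such as one of Calabi--Yau type. The constant $(d-1)^m-1$ in (2) is the one predicted by Beilinson and Bloch. In Theorem~\ref{thm: BB} we show that it equals both the dimension of the Abel--Jacobi image and the central order of vanishing of the $L$-function, for a proportion of Artin--Schreier twists tending to $1$.

Part (3) should be compared with the work of Schoen \cite{Sch2,Sch3}. He deduced surjectivity results for one-cycles from the Tate conjecture, and obtained unconditional results for certain threefolds built from elliptic curves.

The cycles are explicit. If $f$ is defined over $\FF_Q$ and $t=u^Q-u$, then $X_t$ contains the subvarieties
\[
\{\,x_i=y_i^Q\ \text{ for all } i,\quad f(y)=u-c\,\},\qquad c\in\FF_Q .
\]
The total space of the family over the $u$-line is birational to a finite quotient of a product, much as the hypersurfaces defined by sums of polynomials in \cite[\S8]{FIK} are covered by products in the categorical sense. On this product our cycles become graphs of Frobenius, and their classes are the Frobenius operators attached to the exponential sums of $f$.

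For $m=1$ this is a known construction of points on Jacobians. It originates with Berger \cite{Ber} and was developed by Ulmer \cite{Ul}, and its Artin--Schreier form is due to Pries and Ulmer \cite{PU}. These papers are the closest earlier work to parts (1) and (2). In higher codimension one must also rule out algebraic equivalence, which we do by combining monodromy with slopes. In part (3), the idea of applying the Chebotarev theorem to a family of Tate classes is Schoen's \cite{Sch3}. In our situation the Tate class is the Frobenius element itself. A failure of surjectivity would therefore produce a nontrivial deformation of an irreducible representation with constant character, which is impossible.

The construction needs both positive characteristic and the special form of the equation. We make no claim about complex hypersurfaces, or about the question on noncommutative Calabi--Yau threefolds raised in \cite{FIK}.

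Here is the plan of the paper. In \S\ref{sec: background} we recall what we need about Abel--Jacobi maps and exponential sums. In \S\ref{sec: pencils} we study the slopes and the monodromy of the pencil $X_t$. The cycles are constructed in \S\ref{sec: generic}, where we prove part (1). Part (2) and the comparison with $L$-functions occupy \S\ref{sec: ranks}, and part (3) is proved in \S\ref{sec: closed}.

\section{Background}\label{sec: background}

The numbers $m,d,p$ are as in Theorem~\ref{thm: main}. We put $k=\overline{\FF}_p$ and $\mu=(d-1)^m$, and fix a prime $\ell\neq p$. Unless indicated otherwise, cohomology is geometric \'etale cohomology with coefficients in $\Ql$. Frobenius always means geometric Frobenius.

\subsection{Griffiths groups and Abel--Jacobi maps}
Let $X\subseteq\PP^{2m}$ be a smooth hypersurface over a field $L$ of characteristic $p$. Its $\ZZ_\ell$-cohomology is torsion free, and $H^{2m}$ has rank one. Hence the group $CH^m_{hom}(X)$ of homologically trivial classes consists of the classes of degree zero.

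\begin{definition}
The \textbf{Griffiths group} $\Griff^m(X)$ is the quotient of $CH^m_{hom}(X_{\overline L})$ by the subgroup of algebraically trivial classes.
\end{definition}

Put $\Lambda=H^{2m-1}(X,\ZZ_\ell(m))$. The cycle class and the Hochschild--Serre spectral sequence define the Abel--Jacobi map
\[
\AJ:CH^m_{hom}(X)\longrightarrow H^1(L,\Lambda).
\]
It commutes with field extensions and with correspondences; see \cite[\S9]{Ja}.

If $L$ is finite, with Frobenius $F$, then $F-1$ is invertible on $\Lambda\otimes\QQ_\ell$ because this space has weight $-1$. Send a cocycle with value $b$ at $F$ to $(F-1)^{-1}b$, and pass to the limit over finite fields. This gives the map in Theorem~\ref{thm: main}(3),
\begin{equation}\label{eq: AJ finite}
\AJ_\ell:CH^m_{hom}(X_k)\longrightarrow\Lambda\otimes\QQ_\ell/\ZZ_\ell .
\end{equation}
The \emph{slopes} of $X$ over $\FF_q$ are the $p$-adic valuations of the Frobenius eigenvalues on $H^{2m-1}(X)$, normalized so that $q$ has valuation $1$. They are symmetric about $m-\frac12$.

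For any $L$, let $N(X)\subseteq\Lambda\otimes\QQ_\ell$ be the sum of the images of the maps
\[
W_*:H^1(C,\QQ_\ell(1))\longrightarrow\Lambda\otimes\QQ_\ell ,
\]
where $C$ is a smooth projective curve over $\overline L$ and $W\in CH^m(C\times X_{\overline L})$. This subspace is stable under the Galois group of $L$.

\begin{lemma}\label{lem: algebraic}
\begin{enumerate}
\item If $N(X)=0$, then $\AJ\otimes\QQ_\ell$ vanishes on every class which is torsion in $\Griff^m(X)$.
\item Suppose that $L$ is finite, that $\AJ_\ell$ is surjective, and that $r$ of the slopes of $X$ lie outside $[m-1,m]$. Then $\Griff^m(X)$ surjects onto $(\QQ_\ell/\ZZ_\ell)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a finite extension of $L$, an algebraically trivial class is a sum of classes $W_*D$, with $D$ a divisor of degree zero on a curve. We have $\AJ(W_*D)=W_*\AJ(D)$. Restriction to a finite extension is injective on Galois cohomology with $\QQ_\ell$-coefficients, and (1) follows.

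In (2), the same formula shows that $\AJ_\ell$ takes algebraically trivial classes into the image of $N(X)$. The slopes of a curve lie in $[0,1]$, so $N(X)$ has codimension at least $r$.
\end{proof}

\subsection{Exponential sums and the Fourier transform}
Fix a nontrivial character $\psi:\FF_p\to\Ql^\times$. For a function $h$ on an $\FF_p$-scheme, let $\cL(h)$ be the corresponding Artin--Schreier sheaf. For a polynomial $h$ over $\FF_Q$, write $S_Q(h)=\sum_x\psi(\Tr_{\FF_Q/\FF_p}h(x))$.

Let $P$ be the space of polynomials of degree $d$ in $m$ variables whose leading form $f_d$ is nonsingular. It is open in the affine space $\overline P$ of all polynomials of degree at most $d$.

\begin{theorem}[{Deligne, \cite[8.5, 8.10]{De1}, \cite[3.7]{De2}}]\label{thm: Deligne}
For $f\in P$, the group $H^i_c(\Af^m,\cL(f))$ vanishes unless $i=m$. The groups $H^m_c(\Af^m,\cL(f))$ are the stalks of a lisse sheaf $\cH$ on $P$, of rank $\mu$ and pure of weight $m$. The cup product
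\[
H^m_c(\Af^m,\cL(f))\otimes H^m_c(\Af^m,\cL(-f))\longrightarrow\Ql(-m)
\]
is a perfect pairing.
\end{theorem}

For fixed $f$, let $\cH_f$ be the pullback of $\cH$ to $\Gm$ under $a\mapsto af$, and let $H_a$ be its stalk at $a$. We write $\End^0$ for endomorphisms of trace zero. For $f\in P(\FF_Q)$, the trace formula gives
\begin{equation}\label{eq: trace}
|S_Q(f)|^2=Q^m\tr\bigl(F\mid\End H^m_c(\Af^m,\cL(f))\bigr).
\end{equation}

Let $\FT$ be the Fourier transform from the $t$-line to the $a$-line with kernel $\cL(-at)$. We use the following facts from \cite[\S1]{La}. The stalk of $\FT(\cK)$ at $a$ is
\[
R\Gamma_c(\Af^1,\cK\otimes\cL(-at))[1]\cong R\Gamma(\Af^1,\cK\otimes\cL(-at))[1].
\]
The functor $\FT$ is an equivalence and preserves perverse sheaves. It takes the skyscraper sheaf $\delta_{t_0}$ to $\cL(-at_0)[1]$, and the constant sheaf to a shift and twist of $\delta_0$.

\section{Difference pencils, slopes, and monodromy}\label{sec: pencils}

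\subsection{The pencil $f(x)-f(y)=t$}
Let $f\in P(k)$, with homogenization $\tilde f(x,z)$. Let $\cX\subseteq\PP^{2m}\times\Af^1$ be defined by the form
\begin{equation}\label{eq: form}
G=\tilde f(x,z)-\tilde f(y,z)-tz^d,
\end{equation}
and let $\pi:\cX\to\Af^1$ be the projection. The hyperplane $z=0$ cuts out on every fibre the smooth hypersurface $D=\{f_d(x)=f_d(y)\}\subseteq\PP^{2m-1}$. Thus $\cX$ is smooth, and
\begin{equation}\label{eq: strata}
\cX=\Af^{2m}\sqcup(D\times\Af^1),\qquad \pi|_{\Af^{2m}}=f(x)-f(y).
\end{equation}
Since $D$ is a hypersurface of even dimension, the Gysin sequence shows that $\cX$ has no cohomology in odd degree.

The critical scheme of $f$ is finite of length $\mu$. The fibre $X_t$ is singular exactly when $t$ is a difference of two critical values. Let $j:T\hookrightarrow\Af^1$ be the complement of this finite set, and note that $0\notin T$. Put
\[
\cV=R^{2m-1}\pi_*\Ql(m)|_T .
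\]

\begin{definition}
We call $f\in P(k)$ \textbf{good} if the following hold.
\begin{enumerate}
\item[(G1)] The critical points of $f$ are nondegenerate.
\item[(G2)] For all but finitely many $t\in T(k)$, some slope of $X_t$ is less than $m-1$.
\item[(G3)] The geometric monodromy group of $\End^0\cH_f$ is $\PGL_\mu$.
\end{enumerate}
\end{definition}

We will prove Theorem~\ref{thm: main} for every good $f$. First we show that each of the three conditions holds on a dense open subset of $P$.

Condition (G1) is open because the critical scheme is finite over $P$. It is satisfied by $\sum(x_i^d+x_i)$ if $p\nmid d-1$, and by $\sum(x_i^d+x_i^2)$ if $p\mid d-1$.

\subsection{Slopes}
We use the generalized Hasse--Witt matrix of Adolphson and Sperber \cite{AS}. Let $G$ be a form of degree $d$ in $n+1$ variables over $\FF_Q$, where $Q=p^r$ and $d\nmid n$. The form may be singular. Write the zeta function of its zero locus in $\PP^n$ as
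\[
\frac{R_G(s)^{(-1)^n}}{(1-s)(1-Qs)\cdots(1-Q^{n-1}s)},
\]
and put $\kappa=\lceil (n+1)/d\rceil-1$. Their theorem provides a square matrix $A$, whose entries are polynomials over $\FF_p$ in the coefficients of a form, such that
\begin{equation}\label{eq: HW}
R_G(Q^{-\kappa}s)\equiv\det\bigl(1-s\,A(G^{(p^{r-1})})\cdots A(G^{(p)})A(G)\bigr)\pmod p .
\end{equation}
Here $G^{(p^i)}$ is obtained by raising the coefficients of $G$ to the power $p^i$.

\begin{proposition}\label{prop: slopes}
Condition {\rm (G2)} holds on a dense open subset of $P$.
\end{proposition}

\begin{proof}
Among the pairs $(f,t)$ with $f\in P$ and $X_t$ smooth, those having a slope less than $m-1$ form an open set. This is Grothendieck's specialization theorem \cite[2.3.1]{Ka1}, together with the comparison of crystalline and $\ell$-adic eigenvalues \cite{KM}. So it suffices to find one such pair.

We begin with the cases $m=2$, $d\ge5$ and $(m,d)=(3,4),(4,3)$. In each of them $d\nmid 2m$ and $\kappa=m-2$. The right side of \eqref{eq: HW} differs from $1$ exactly when the $p$-linear operator defined by $A(G)$ is not nilpotent. This is an open condition on $G$, and for nonsingular $G$ it says that $\kappa$ is a slope.

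The forms \eqref{eq: form} with $f\in\overline P$ and $t\in\Af^1$ make up a linear space. It is therefore enough to verify the condition for one of them, singular or not. By the linear term of \eqref{eq: HW}, it holds for a form over $\FF_p$ whose number of zeros in $\FF_p^{2m+1}$ is not divisible by $p^{\kappa+1}$.

Since $S_p(ax_1x_2x_3)=p(2p-1)$ for $a\ne0$, a sum of $e$ triple products in $3e$ distinct variables has
\[
n_e=p^{3e-1}+(p-1)p^{e-1}(2p-1)^e
\]
zeros. We take $t=0$ and the following forms:
\[
\begin{array}{c|l|l}
(m,d)& G&\text{number of zeros}\\ \hline
(2,d)& z^{d-4}(x_1^2x_2^2-y_1^2y_2^2)& p^4+(p-1)\bigl((2p-1)^2+2(p-1)^3\bigr)\\
(3,4)& z(x_1x_2x_3-y_1y_2y_3)& p^6+(p-1)n_2\\
(4,3)& x_1x_2x_3-y_1y_2y_3+z(x_4^2-y_4^2)& n_3
\end{array}
\]
These numbers have $p$-adic valuations $0$, $1$ and $2$, as required.

The remaining cases follow by induction on $m$, replacing $f$ by $f+x_{m+1}^d$. This is the inductive structure of Shioda and Katsura \cite{SK}, and we recall the argument. Let $G$ be a nonsingular form of degree $d$ over $\FF_q$, with $q\equiv1 \bmod d$. Define $\cH_G$ as before; Theorem~\ref{thm: Deligne} holds in any number of variables. By homogeneity, $\cH_G$ is geometrically a direct sum of Kummer sheaves. Let $I(G)$ be its geometrically constant part.

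Summing $S_Q(aG)$ over $a\in\FF_Q^\times$ shows that the Frobenius eigenvalues on $I(G)$ are $q$ times those on the primitive middle cohomology of $\{G=0\}$. By the K\"unneth formula,
\[
I(G)\otimes I(x_{m+1}^d-y_{m+1}^d)\subseteq I(G+x_{m+1}^d-y_{m+1}^d).
\]
The second factor is nonzero, with all eigenvalues equal to $q$. So a slope $m-2$ in $\PP^{2m}$ gives a slope $m-1$ in $\PP^{2m+2}$.
\end{proof}

\subsection{Monodromy}
The first half of the next proof is Larsen's alternative. Its use together with a fourth moment follows Katz \cite{Ka3}.

\begin{lemma}\label{lem: Larsen}
Suppose that $f$ satisfies {\rm (G2)}, and let $B$ be either $P$ or the curve $\{af:a\neq0\}$. If $\End^0\cH|_B$ is geometrically irreducible, then its geometric monodromy group is $\PGL_\mu$.
\end{lemma}

\begin{proof}
The Lie algebra of the monodromy group is a subrepresentation of $\End^0\cH$, so the group is either $\PGL_\mu$ or finite. Suppose that it is finite. It has no invariants in $\End^0\cH$, so its centralizer and its normalizer in $\PGL_\mu$ are finite too. The normalizer contains the arithmetic monodromy. Hence all Frobenius eigenvalues on $\End\cH_f$ are roots of unity.

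Let $f$ and $t\in T(k)$ be defined over $\FF_q$. We count the points of $X_t\setminus D$ over an extension $\FF_Q$, once by the trace formula and once by \eqref{eq: trace}. The result is
\[
\tr\bigl(F\mid H^{2m-1}(X_t)\oplus H^{2m-2}_{prim}(D)\bigr)
=-Q^{m-1}\sum_{a\in\FF_Q^\times}\psi(\Tr(-at))\tr(F\mid\End H_a).
\]
The sum on the right is an algebraic integer for every $Q$. It follows that each eigenvalue of the Frobenius of $\FF_q$ on $H^{2m-1}(X_t)$ is $q^{m-1}$ times an algebraic integer. This contradicts (G2).
\end{proof}

\begin{proposition}\label{prop: monodromy}
Condition {\rm (G3)} holds on a dense open subset of $P$.
\end{proposition}

\begin{proof}
Four distinct points impose independent conditions on polynomials of degree at most $3$. As $p$ is odd, the identity $h(x)+h(y)=h(x')+h(y')$ holds for all $h\in\overline P$ only if $(x,y)$ is a permutation of $(x',y')$. Orthogonality of characters therefore gives
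\[
\sum_{h\in P(\FF_Q)}|S_Q(h)|^4\le\sum_{h\in\overline P(\FF_Q)}|S_Q(h)|^4=Q^{\dim P}(2Q^{2m}-Q^m).
\]
Let $C$ be the space of geometric coinvariants of $(\End\cH)^{\otimes2}$, which is pure of weight zero. By \eqref{eq: trace} and \cite[3.3.1]{De2}, the left side equals
\[
Q^{\dim P+2m}\bigl(\tr(F\mid C)+O(Q^{-1/2})\bigr).
\]
Let $Q$ run through a sequence along which all eigenvalues on $C$ tend to $1$. We find $\dim C\le2$. Pure lisse sheaves are geometrically semisimple \cite[3.4.1]{De2}, so $\End^0\cH$ is geometrically irreducible. By Lemma~\ref{lem: Larsen}, its geometric monodromy group on $P$ is $\PGL_\mu$.

Now pull $\End^0\cH$ back to $P\times\Gm$ by $(f,a)\mapsto af$, and let $\eta$ be the generic point of $P_k$. The group $\pi_1(\bar\eta\times\Gm)$ is normal in $\pi_1(\eta\times\Gm)$, which surjects onto $\pi_1(P_k)$. So the monodromy group on $\bar\eta\times\Gm$ is a normal subgroup of $\PGL_\mu$.

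If it were trivial, the sheaf would agree over $\eta\times\Gm$ with the pullback of its restriction to $a=1$. By normality of $P\times\Gm$ the two sheaves would agree everywhere, and every $\End\cH_f$ would be geometrically constant. This fails for $f=\sum x_i^d$, where $\cH_f$ is the $m$-th tensor power of a sum of $d-1\ge2$ distinct Kummer sheaves. Hence the monodromy group on $\bar\eta\times\Gm$ is $\PGL_\mu$.

The function $f\mapsto\dim H^2_c(\Gm,(\End\cH_f)^{\otimes2})$ is constructible, and it takes the value $2$ at $\eta$. So $\End^0\cH_f$ is geometrically irreducible for $f$ in a dense open set. We conclude by Proposition~\ref{prop: slopes} and Lemma~\ref{lem: Larsen}.
\end{proof}

\subsection{The cohomology of the pencil}
From now on, $f$ is a good polynomial defined over $\FF_q$. For $a\ne0$ put
\[
B_a=H^{2m}(\cX,\cL(-a\pi)(m)).
\]
The sheaf $\cL(-a\pi)$ has no cohomology on $D\times\Af^1$, with or without supports. By \eqref{eq: strata}, its cohomology on $\cX$ may be computed on $\Af^{2m}$, where it is concentrated in degree $2m$. Poincar\'e duality, the K\"unneth formula and Theorem~\ref{thm: Deligne} give an isomorphism
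\begin{equation}\label{eq: End}
B_a\cong\End H_a .
\end{equation}
It sends a class $\xi$ to the endomorphism $e$ determined by
\[
\int_{\Af^{2m}}\xi\cup(\alpha\boxtimes\beta)=\int_{\Af^m}e(\alpha)\cup\beta,\qquad \alpha\in H_a,\ \beta\in H_{-a}.
\]
Put $\cK=R\pi_*\Ql(m)[2m]$. Letting $a$ vary, we obtain an isomorphism over $\FF_q$,
\begin{equation}\label{eq: FT}
\FT(\cK)|_{\Gm}\cong\End\cH_f[1].
\end{equation}

\begin{proposition}\label{prop: decomposition}
Let $\cP=j_*\cV[1]$. Over $k$ there is a decomposition
\[
\cK\cong\cP\oplus\delta_0\oplus\mathcal C,
\]
where $\mathcal C$ is a sum of constant sheaves placed in even degrees. Over $\FF_q$ we have $\FT(\cP)|_{\Gm}\cong\End^0\cH_f[1]$. The geometric monodromy group of $\cV$ is connected and acts irreducibly.
\end{proposition}

\begin{proof}
By the decomposition theorem \cite{BBD}, $\cK$ is geometrically a sum of shifted simple perverse sheaves. The summands whose Fourier transforms vanish on $\Gm$ are constant. They lie in even degrees because $\cX$ has no odd cohomology.

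By \eqref{eq: FT} and (G3) there are exactly two other summands, and both are perverse. One has transform $\Ql[1]$, so it is $\delta_0$. The transform of the other restricts to $\End^0\cH_f[1]$, which has rank greater than one. So this summand is not punctual. It is the only summand contributing to $R^{2m-1}\pi_*\Ql$, and hence it equals $\cP$. In particular $\cV$ is geometrically irreducible. Over $\FF_q$, the sheaf $\cP$ is a subquotient of the zeroth perverse cohomology of $\cK$, and \eqref{eq: FT} identifies its transform.

By (G1), the singular fibres have only ordinary double points. Their dimension is odd, so by the Picard--Lefschetz formula the local monodromy of $\cV$ at each point of $\Af^1\setminus T$ is unipotent. The substitution $t=s^{-d}$, $z=sz'$ turns \eqref{eq: form} into a family which is smooth at $s=0$, so $\cV$ is tame at infinity. The group of components of the monodromy group thus defines an \'etale cover of $\Af^1_k$ which is tame at infinity. Such a cover is trivial.
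\end{proof}

\section{The Griffiths group of the generic fibre}\label{sec: generic}

In this section and the next, $X$ denotes the generic fibre of $\pi$.

\subsection{Algebraically trivial cycles}

\begin{lemma}\label{lem: N}
We have $N(X)=0$.
\end{lemma}

\begin{proof}
Otherwise $N(X)$ is the whole cohomology group, by the irreducibility of $\cV$. Over a finite extension of $\FF_q(t)$, the Galois module $H^{2m-1}(X)(m-1)$ is then a quotient of a finite sum of modules $H^1(C)$ attached to curves. Its Frobenius eigenvalues at almost all places are therefore algebraic integers, contrary to (G2).
\end{proof}

By Lemma~\ref{lem: algebraic}(1), cycles with linearly independent Abel--Jacobi invariants remain linearly independent in $\Griff^m(X)\otimes\QQ$.

\subsection{Cycles from graphs of Frobenius}
Let $Q=q^n$. Let $\cX_Q\to\cX$ be the \'etale cover $u^Q-u=t$, with Galois group $\FF_Q$, and let $\cX_Q^\circ$ be the part lying over $\Af^{2m}$. Decomposing under $\FF_Q$ gives
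\begin{equation}\label{eq: eigenspaces}
H^{2m}(\cX_Q)(m)=H^{2m}(\cX)(m)\oplus\bigoplus_{a\in\FF_Q^\times}B_a .
\end{equation}
We normalize the $B_a$-component of a class by pairing the class with the summand $H_a\otimes H_{-a}$ of $H^{2m}_c(\cX_Q^\circ)$. For $a\in\FF_Q^\times$, write $F_a\in\End H_a$ for the Frobenius of $\FF_Q$.

For $i\ge0$ and $c\in\FF_Q$, let $\cZ_{i,c}\subseteq\cX_Q$ be the closure of the copy of $\Af^m$ given by
\[
x=(y_1^{Q^i},\dots,y_m^{Q^i}),\qquad u=c+\sum_{e=0}^{i-1}f(y)^{Q^e}.
\]
It lies in $\cX_Q$ because $u^Q-u=f(y)^{Q^i}-f(y)=f(x)-f(y)$ along it.

\begin{lemma}\label{lem: class}
Under \eqref{eq: End}, the $B_a$-component of $[\cZ_{i,c}]$ is $\chi_a(c)F_a^i$. Here $a\mapsto\chi_a$ is an isomorphism of $\FF_Q$ with its character group.
\end{lemma}

\begin{proof}
Let $Y\subseteq\Af^{m+1}$ be the smooth variety $w^Q-w=f(x)$. Let $\Phi$ be its Frobenius endomorphism over $\FF_Q$, and let $\tau_c$ be the translation $w\mapsto w+c$. The space $H_a$ is an eigenspace in $H^m_c(Y)$ for the operators $\tau_c^*$, and we let $\chi_a$ be its character. On this eigenspace $\Phi^*=F_a$.

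The map
\[
Y\times Y\longrightarrow\cX_Q^\circ,\qquad\bigl((x,w),(y,w')\bigr)\longmapsto(x,y,w-w'),
\]
is \'etale of degree $Q$. We have $\sum_{e<i}f(y)^{Q^e}=(w')^{Q^i}-w'$. So the inverse image of $\cZ_{i,c}$ is the graph $\{(\tau_c\Phi^i(v),v):v\in Y\}$. Therefore $[\cZ_{i,c}]$ pairs with $\alpha\boxtimes\beta\in H_a\otimes H_{-a}$ to give
\[
\frac1Q\int_Y(\tau_c\Phi^i)^*\alpha\cup\beta=\int_{\Af^m}\chi_a(c)F_a^i\alpha\cup\beta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: kernel}
For any dense open $T'\subseteq T$, the kernel of the restriction map
\[
B_a\longrightarrow H^{2m}(\pi^{-1}(T'),\cL(-a\pi)(m))
\]
is the line of scalar endomorphisms.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: decomposition}, $B_a$ is the direct sum of $H^1(\Af^1,j_*\cV\otimes\cL(-at))$ and a line coming from $\delta_0$. The first summand injects into $H^1(T',\cV\otimes\cL(-at))$, by the Leray spectral sequence for $T'\hookrightarrow\Af^1$. So the kernel is a line. The cycle $\cZ_{0,0}$ lies over $t=0$, and its $B_a$-component is the identity.
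\end{proof}

For $i\geq1$, let $Z_{i,c}$ be the generic fibre of $\cZ_{i,c}$ over the $u$-line. It is a cycle of codimension $m$ on $X$, defined over $\FF_Q(u)$. For fixed $i$ these cycles are conjugate over $\FF_Q(t)$, so the differences $Z_{i,c}-Z_{i,0}$ have degree zero.

\begin{proposition}\label{prop: span}
Let $V=H^{2m-1}(X)(m)$. The $\Ql$-span of the classes $\AJ(Z_{i,c}-Z_{i,0})$ in $H^1(k(u),V)$, for $i\ge1$ and $c\in\FF_Q$, is
\[
\bigoplus_{a\in\FF_Q^\times}\Ql[F_a]/\Ql .
\]
\end{proposition}

\begin{proof}
Let $T_Q$ be the inverse image of $T$ in the $u$-line over $k$. As $T_Q$ is an affine curve, the Leray spectral sequence gives an exact sequence
\[
0\to H^1(T_Q,\cV)\to H^{2m}(\cX_Q|_{T_Q})(m)\to H^{2m}(X)(m).
\]
Moreover $H^1(T_Q,\cV)$ injects into $H^1(k(u),V)$ by inflation. Under these inclusions, the Abel--Jacobi invariant of a cycle of degree zero is the class of its closure.

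The classes $[\cZ_{i,c}]-[\cZ_{i,0}]$ have no component in the first summand of \eqref{eq: eigenspaces}, and their span is stable under $\FF_Q$. Since $F_a$ is invertible, its positive powers span the algebra $\Ql[F_a]$. By Lemma~\ref{lem: class}, the span of these classes is therefore $\bigoplus_{a\ne0}\Ql[F_a]$. Now apply Lemma~\ref{lem: kernel}.
\end{proof}

\subsection{Infinite generation}
Call $a\in\FF_Q^\times$ \emph{regular} if $F_a$ has $\mu$ distinct eigenvalues.

\begin{lemma}\label{lem: regular}
The number of regular elements of $\FF_Q^\times$ is $(1-o(1))Q$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
The sheaf $\End^0\cH_f$ is pure of weight zero. By (G3), its geometric and arithmetic monodromy groups are both $\PGL_\mu$. By Deligne's equidistribution theorem \cite[3.5.3]{De2}, \cite[Ch.~3]{Ka2}, the semisimple parts of the $F_a$ become equidistributed among the conjugacy classes of $\operatorname{PU}(\mu)$. The classes with a repeated eigenvalue form a closed set of measure zero.
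\end{proof}

\begin{theorem}\label{thm: infinite}
The vector space $\Griff^m(X)\otimes\QQ$ has infinite dimension.
\end{theorem}

\begin{proof}
A regular $a$ contributes $\mu-1$ to the dimension of the space in Proposition~\ref{prop: span}. By Lemmas~\ref{lem: algebraic}(1), \ref{lem: N} and \ref{lem: regular}, the cycles $Z_{i,c}-Z_{i,0}$ generate a subgroup of $\Griff^m(X)$ of rank at least $(\mu-1-o(1))Q$. Let $Q\to\infty$.
\end{proof}

Together with Proposition~\ref{prop: decomposition}, this proves Theorem~\ref{thm: main}(1).

\section{Ranks over global fields and $L$-functions}\label{sec: ranks}

\subsection{Unbounded rank over a fixed field}
The variety $\cX_Q$ is defined over $\FF_q$. Its generic fibre is the hypersurface $X_{u^Q-u}$ over $\FF_q(u)$. The following is Theorem~\ref{thm: main}(2).

\begin{theorem}\label{thm: unbounded}
For $Q=q^n$, the cycles on $X_{u^Q-u}$ defined over $\FF_q(u)$ generate a subgroup of the Griffiths group of rank at least $(\mu-1-o(1))Q/n$.
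\end{theorem}

\begin{proof}
The group $\operatorname{Gal}(\FF_Q/\FF_q)$ permutes the cycles $Z_{i,c}$ through its action on $c$. Hence it acts on the space in Proposition~\ref{prop: span}. The invariants are spanned by the classes of sums over orbits, and these cycles are defined over $\FF_q(u)$.

The group permutes the summands $\Ql[F_a]/\Ql$ through its action on $a$. An orbit of $n$ regular elements thus contributes $\mu-1$ to the dimension of the invariants. By Lemma~\ref{lem: regular} there are $(1-o(1))Q/n$ such orbits. We conclude by Lemmas~\ref{lem: algebraic}(1) and \ref{lem: N}.
\end{proof}

\subsection{The order of vanishing}
For $a\in\FF_Q^\times$, let $L_a(s)$ be the $L$-function over $\FF_Q(t)$ of the representation $H^{2m-1}(X)\otimes\cL(-at)$. Its centre is $s=m$.

Consider the $\Ql$-span of $\AJ\bigl(CH^m_{hom}(X_{\FF_Q(u)})\bigr)$ in $H^1(k(u),V)$. Let $J_a$ be its eigenspace for the character by which $\FF_Q$ acts on $B_a$. The Abel--Jacobi form of the Beilinson--Bloch conjecture predicts that $\dim J_a=\ord_{s=m}L_a(s)$.

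\begin{theorem}\label{thm: BB}
For every regular $a\in\FF_Q^\times$, and hence for a proportion of all $a$ tending to $1$ as $Q\to\infty$,
\[
\dim J_a=\ord_{s=m}L_a(s)=(d-1)^m-1 .
\]
\end{theorem}

\begin{proof}
Since $\cV$ is tame at infinity, $\cV\otimes\cL(-at)$ is totally wild there, and the Euler factor at infinity is $1$. The trace formula and Proposition~\ref{prop: decomposition} give
\[
L_a(s)=\det\bigl(1-Q^{m-s}\operatorname{Ad}F_a\mid\End^0H_a\bigr).
\]
For regular $a$ this vanishes to order $\mu-1$ at $s=m$.

The closure in $\cX_Q$ of a cycle defined over $\FF_Q(u)$ is defined over $\FF_Q$. Its $B_a$-component is therefore fixed by Frobenius, that is, it commutes with $F_a$. For regular $a$ the commutant of $F_a$ is $\Ql[F_a]$. So $\dim J_a\le\mu-1$ by Lemma~\ref{lem: kernel}, and equality holds by Proposition~\ref{prop: span}.
\end{proof}

\section{The Griffiths groups of the closed fibres}\label{sec: closed}

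Fix $t_0\in T(k)$, and enlarge $q$ so that $t_0\in\FF_q$. In this section $X=X_{t_0}$ and $\Lambda=H^{2m-1}(X,\ZZ_\ell(m))$. Let $E=\QQ_\ell(\psi(1))$, with ring of integers $\cO$, and put $V_0=\Lambda\otimes E$. The Artin--Schreier sheaves are defined over $\cO$, and we now take $E$ as the field of coefficients.

\subsection{A non-split extension}
Consider the relative cohomology groups
\[
H^{2m}(\cX,X;\cL(-a\pi)(m)),\qquad a\ne0 .
\]
By generic base change, on a dense open $U\subseteq\Gm$ defined over $\FF_q$ they are the stalks of a lisse sheaf $\cM$. After shrinking $U$, the images of the corresponding groups with $\cO$-coefficients form a lisse lattice in $\cM$. The long exact sequence of the pair gives
\begin{equation}\label{eq: extension}
0\longrightarrow V_0\otimes\cL(-at_0)\longrightarrow\cM\longrightarrow\End\cH_f\longrightarrow0 .
\end{equation}
It is exact on the left because $H^{2m-1}(\cX,\cL(-a\pi))=0$. It is exact on the right because the next term is geometrically $\cL(-at_0)$. As $t_0\ne0$, this sheaf is not a constituent of $\End\cH_f$, by (G3).

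\begin{lemma}\label{lem: nonsplit}
There is no nonzero morphism $\cM\to\cL(-at_0)$ on $U_k$.
\end{lemma}

\begin{proof}
We may extend scalars to $\Ql$. Let $\iota:\Af^1\setminus\{t_0\}\hookrightarrow\Af^1$ be the inclusion. Then $\cM$ is the cohomology sheaf in degree $-1$ of $\FT(\iota_!\iota^*\cK)|_U$.

Apply Proposition~\ref{prop: decomposition}. The complex $\FT(\iota_!\iota^*\mathcal C)$ is a sum of odd shifts of perverse sheaves, so generically it has no cohomology in degree $-1$. Hence
\[
\cM[1]\cong\FT(\cP')|_U,\qquad \cP'=\iota_!\iota^*(\cP\oplus\delta_0).
\]
The simple constituents of the perverse sheaf $\cP'$ are $\cP$, $\delta_0$ and copies of $\delta_{t_0}$. None of their Fourier transforms is punctual. So $\FT(\cP')$ is the intermediate extension of its restriction to $U$.

A nonzero morphism as in the statement would thus extend to a nonzero morphism $\FT(\cP')\to\FT(\delta_{t_0})$. But $\Hom(\cP',\delta_{t_0})=0$ by adjunction, since $\iota^*\delta_{t_0}=0$.
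\end{proof}

\subsection{Abel--Jacobi invariants in terms of a cocycle}
Choose a geometric base point of $U$. Let $H$ and $M$ be the fibres of $\cH_f$ and $\cM$, and let $\rho:\pi_1(U)\to\operatorname{GL}(H)$ be the monodromy representation. Let $\Pi\subseteq\pi_1(U)$ be the kernel of the character of $\cL(-at_0)$, an open subgroup of index $p$. Then \eqref{eq: extension} is an extension of $\Pi$-modules
\[
0\to V_0\to M\to\End H\to0 .
\]
Choose an $E$-linear section $s:\End H\to M$. The extension is described by the continuous cocycle
\[
\nu(\sigma)=\sigma s\sigma^{-1}-s\ \in\Hom(\End H,V_0),\qquad\sigma\in\Pi .
\]
We evaluate $\nu(\sigma)$ on the endomorphism $\rho(\sigma)$, and put
\[
w(\sigma)=\nu(\sigma)\bigl(\rho(\sigma)\bigr)\in V_0 .
\]

\begin{lemma}\label{lem: bounded}
Let $\lambda\in\Hom(\Lambda,\ZZ_\ell)$ annihilate the image of $\AJ_\ell$, and extend it linearly to $V_0$. Then the function
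\[
\sigma\longmapsto\lambda\bigl((\sigma-1)^{-1}w(\sigma)\bigr)\in E
\]
is bounded on the set of $\sigma\in\Pi$ for which $\sigma-1$ is invertible on $V_0$.
\end{lemma}

\begin{proof}
This set is open and the function is continuous on it. By the Chebotarev theorem, it suffices to find a uniform bound when $\sigma\in\Pi$ is a Frobenius element at a closed point $a\in U$. Let $\FF_Q$ be the residue field of $a$, with $Q=p^r$. We identify the fibres at $a$ with those at the base point, so that $\rho(\sigma)=F_a$.

Let $\cX'\to\cX$ be the cover $v^p-v=at$. It is a quotient of $\cX_Q$, through $v=\sum_{e<r}(au)^{p^e}$. Let $\cZ$ be the push-forward of $\cZ_{1,0}$ to $\cX'$. Since $p$ is invertible in $\cO$, the class of $\cZ$ has a component
\[
\zeta\in H^{2m}\bigl(\cX_{\FF_Q},\cL(-a\pi)(m)\bigr)
\]
in cohomology over $\FF_Q$ with $\cO$-coefficients. By Lemma~\ref{lem: class}, after multiplying $\zeta$ by a unit we may assume that its image in $\End H$ is $\rho(\sigma)$.

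The condition $\sigma\in\Pi$ says that $\Tr_{\FF_Q/\FF_p}(at_0)=0$. So the inverse image of $X$ in $\cX'$ consists of $p$ copies of $X$, each defined over $\FF_Q$. The restrictions of $\cZ$ to these copies have the same degree. The class $\zeta|_X$ is an $\cO$-linear combination of their classes, with coefficients summing to zero.

Thus $\zeta|_X$ lies in $H^1(\FF_Q,\Lambda\otimes\cO)$ and is an $\cO$-linear combination of Abel--Jacobi invariants. Let $b$ be the value at $\sigma$ of a cocycle representing it. By the definition of \eqref{eq: AJ finite},
\begin{equation}\label{eq: integral}
\lambda\bigl((\sigma-1)^{-1}b\bigr)\in\cO .
\end{equation}

The geometric class of $\zeta$ vanishes on $X$, so it lifts to an element $\zeta'$ of the fixed lattice in $M$ defined by relative $\cO$-cohomology. Up to sign, the class $\zeta|_X$ is the image of this geometric class under the connecting homomorphism in Galois cohomology \cite[Lemma~9.5]{Ja}. In other words, we may take $b=\pm(\sigma-1)\zeta'$.

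Write $\zeta'=s(\rho(\sigma))+v_0$ with $v_0\in V_0$. As $\zeta'$ lies in a fixed lattice, $v_0$ lies in a bounded set independent of $\sigma$. Since $\sigma$ fixes $\rho(\sigma)\in\End H$, we have
\[
\pm b=w(\sigma)+(\sigma-1)v_0 .
\]
The bound now follows from \eqref{eq: integral}.
\end{proof}

\subsection{Surjectivity of the Abel--Jacobi map}

\begin{theorem}\label{thm: surjective}
The map $\AJ_\ell:CH^m_{hom}(X_k)\to\Lambda\otimes\QQ_\ell/\ZZ_\ell$ is surjective.
\end{theorem}

\begin{proof}
Suppose not. By Pontryagin duality, some nonzero $\lambda\in\Hom(\Lambda,\ZZ_\ell)$ annihilates the image.

Fix a Frobenius element $\phi\in\Pi$ and put $\phi_n=\phi^{n!}$, so that $\phi_n\to1$. The operator $\phi_n-1$ on $V_0$ is invertible and tends to zero. Hence the functionals
\[
\lambda_n=\lambda\circ(\phi_n-1)^{-1}
\]
have norms tending to infinity. After passing to a subsequence, there are scalars $\epsilon_n\to0$ such that $\epsilon_n\lambda_n$ converges to a nonzero functional $\lambda_\infty$ on $V_0$.

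Let $\Gamma=\Pi\cap\pi_1(U_k)$. This group acts trivially on $V_0$. For $\gamma\in\Gamma$, Lemma~\ref{lem: bounded} shows that $\lambda_n(w(\gamma\phi_n))$ is bounded. Multiplying by $\epsilon_n$ and passing to the limit, we obtain
\begin{equation}\label{eq: vanishing}
\lambda_\infty(w(\gamma))=0\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

Define a cocycle $c:\Gamma\to\End H$ by $\lambda_\infty(\nu(\gamma)(e))=\tr(c(\gamma)e)$ for $e\in\End H$. Put $\partial(\gamma)=c(\gamma)\rho(\gamma)$, and extend $\partial$ linearly to the group algebra $E[\Gamma]$. The cocycle identity and \eqref{eq: vanishing} say that
\[
\partial(gh)=\partial(g)\rho(h)+\rho(g)\partial(h),\qquad \tr\partial(g)=0\qquad(g,h\in E[\Gamma]).
\]
So $\partial$ defines a first-order deformation of $\rho|_\Gamma$ with constant character.

Such a deformation is trivial, by an argument of Carayol \cite{Ca}. Indeed, by (G3) the group $\Gamma$ acts absolutely irreducibly on $H$, so $\rho(E[\Gamma])=\End H$. If $\rho(g)=0$, then $\tr(\partial(g)\rho(h))=\tr\partial(gh)=0$ for all $h$, and so $\partial(g)=0$. Thus $\partial$ descends to a derivation of $\End H$. Every such derivation is inner, and hence $c$ is a coboundary.

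It follows that the push-out of \eqref{eq: extension} along $\lambda_\infty$,
\[
0\to\cL(-at_0)\to\cM'\to\End\cH_f\to0,
\]
splits as an extension of $\Gamma$-modules. Since $\Gamma$ has finite index in $\pi_1(U_k)$, it splits on $U_k$. The composite $\cM\to\cM'\to\cL(-at_0)$ is then nonzero, contradicting Lemma~\ref{lem: nonsplit}.
\end{proof}

By (G2) and the symmetry of slopes, for all but finitely many $t_0$ at least two slopes of $X_{t_0}$ lie outside $[m-1,m]$. Lemma~\ref{lem: algebraic}(2) now gives Theorem~\ref{thm: main}(3), and the proof of Theorem~\ref{thm: main} is complete.

\begin{example}
For quintic threefolds, $(m,d)=(2,5)$, and for cubic sevenfolds, $(m,d)=(4,3)$, we have $\mu=16$. In both families of Calabi--Yau type, the hypersurface $f(x)-f(y)=u^Q-u$ carries $(15-o(1))Q$ independent Griffiths classes defined over $\FF_Q(u)$.
\end{example}

\begin{example}
For $m=2$ and $d\ge6$, the threefolds $X_t\subseteq\PP^4$ are of general type. The curves $Z_{1,c}$ are birational to the plane curves $f(y_1,y_2)=u-c$. By Lemmas~\ref{lem: class} and \ref{lem: kernel}, the Abel--Jacobi invariants of their differences span a space with one dimension for each $a$ such that $F_a$ is not scalar. So, as $Q$ varies, these curves alone generate a subgroup of infinite rank in the Griffiths group of the generic fibre.
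\end{example}

The special shape of the equation is what allows us to write the cycles down. We do not expect their existence to depend on it.

\begin{conjecture}
Let $X\subseteq\PP^{2m}$ be a smooth hypersurface over a global function field. Suppose that the identity component of the geometric monodromy group acts irreducibly on $H^{2m-1}(X)$, and that some smooth reduction of $X$ has a slope less than $m-1$. Then $\Griff^m(X)\otimes\QQ$ has infinite dimension.
\end{conjecture}

\end{document}
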